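# The range of convergence of the Laplace-Adomian series for relativistic orbits, and a decomposition that converges for all orbits in the Schwarzschild and Reissner-Nordström geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the Laplace-Adomian series for the orbit of a test particle in a static, spherically symmetric geometry converges, and we construct a replacement without this limitation. For every polynomial nonlinearity we obtain the sharp large-angle behavior of the radius of convergence, which shows that the series always diverges eventually. For a planet in a weak Schwarzschild field, divergence sets in when the perihelion has advanced by $\ln(4p/eM)+o(1)$ radians, where $p$ is the semi-latus rectum and $e$ the eccentricity. For light we find the exact threshold: the series converges uniformly along the whole ray if and only if the closest approach exceeds a radius $r_*\approx3.084M$, which lies outside the photon sphere. We then write the orbit as a quotient of two series of elementary terms, generated by Laplace transforms. Both converge factorially, with explicit error bounds, at every angle and for every nonradial geodesic of the Schwarzschild and Reissner-Nordström geometries. No such quotient exists for nonlinearities of degree four or higher.

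## I. Introduction

The precession of planetary orbits and the bending of light are governed in general relativity by one nonlinear oscillator equation for the inverse radius. In the Schwarzschild geometry it is solved by elliptic functions [1–3]. Expansions in elementary functions remain in wide use, since they separate the orders of the gravitational field and carry over to other metrics.

Much is known about expansions of the observable angles. The weak deflection series was developed systematically in [4], and related to a hypergeometric Picard-Fuchs equation in [5]. Pantig and Övgün connected its convergence with the critical photon orbit [6], and obtained another series whose error bound is uniform up to the photon sphere [7]. Henry computed periastron advances for general perturbing forces by the Poincaré-Lindstedt method [8]. These works do not determine where the direct expansion of the *trajectory* converges.

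Such an expansion is produced by the Adomian Decomposition Method [9] and by its Laplace transform version (LADM) [10]. Mak, Leung and Harko [11] applied the LADM to Schwarzschild geodesics; see also their review [12]. They computed five terms, found good agreement with numerical solutions for sample parameters, and extracted the precession and the bending angle. They did not study convergence. The general convergence theorems that we know of give only sufficient conditions, such as a small nonlinearity or a short interval [13, 14]. Piecewise variants of the method can converge where the original one does not [15].

In this paper we find the actual limits of the series of [11], and then remove them. Our three results are the following.

1. For any polynomial nonlinearity, the radius of convergence at a large angle is given by the Lambert function formula (18).
2. For nonlinearities of degree at most three, a modified decomposition has infinite radius of convergence at every angle, with the error bounds (26) and (27).
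3. For light in the Schwarzschild geometry, the original series converges uniformly on the whole ray exactly when $3M/r_0<a_*$. Here $r_0$ is the closest approach, and $a_*$ is the root of Eq. (34).

The second result rests on a classical idea. Weierstrass represented elliptic functions as quotients of entire functions [16], and such functions obey bilinear equations of the kind later used by Hirota [17]. Their Taylor series in the independent variable give global representations of solutions; see, for example, [18]. Our contribution here is the expansion in the strength of the nonlinearity, its Laplace-Adomian recursion, and its error bound.

The paper is organized as follows. Section II fixes the equations of motion. The radius of convergence is obtained in Section III, and the modified decomposition in Section IV. Massive particles and light in the Schwarzschild geometry are treated in Sections V and VI, respectively. Section VII contains our conclusions.

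## II. Particle motion in static spherically symmetric space-times

We set $G=c=1$ and consider the metrics

$$ds^2=-\mathcal A\,dt^2+\mathcal A^{-1}dr^2+r^2d\Omega^2 ,$$

where $\mathcal A=1-2Mu+Q^2u^2+\dots$ is a polynomial in $u=1/r$. An equatorial geodesic with energy $E$ and angular momentum $L\ne0$ satisfies

$$\left(\frac{du}{d\varphi}\right)^2=\frac{E^2}{L^2}-\mathcal A(u)\left(u^2+\frac1{L^2}\right),$$

where the last $1/L^2$ is omitted for photons. We differentiate, put $U=3Mu$, and rescale $\varphi$ by a constant so that the linear term has unit coefficient. This gives

$$U''+U=b^2+\lambda g(U),\qquad g(U)=\sum_{j=2}^d g_jU^j,\quad g_d\neq0, \tag{1}$$

with $\lambda=1$. We keep $\lambda$ as a complex parameter.

In the Schwarzschild geometry no rescaling is needed and $g=U^2$. There $b^2=3M^2/L^2$ for massive particles, and $b=0$ for photons. The Reissner-Nordström geometry has $d=3$, and the metric with a $J^2/r^4$ term mentioned in [11] has $d=5$. Except in Section IV, we use the initial conditions of [11],

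$$U(0)=a,\qquad U'(0)=0,\qquad a\ne b^2 .$$

## III. Convergence of the Laplace-Adomian method for polynomial nonlinearities

### A. The general formalism

The LADM defines

$$U_0=b^2+(a-b^2)\cos\varphi,\qquad U_{n+1}=\mathcal L^{-1}\left[\frac{\mathcal L[A_n]}{s^2+1}\right], \tag{2}$$

where the Adomian polynomial $A_n$ is the coefficient of $\lambda^n$ in $g(\sum_jU_j\lambda^j)$. Thus $U_{n+1}''+U_{n+1}=A_n$, with zero initial data.

At fixed $\varphi$ the solution of Eq. (1) is holomorphic near $\lambda=0$, and its Taylor coefficients obey the same recursion. Hence $\sum U_n(\varphi)\lambda^n$ is its Taylor series. We denote the radius of convergence by $R(\varphi)$. The LADM converges at $\varphi$ if $R(\varphi)>1$, and diverges if $R(\varphi)<1$.

The substitution $U=b^2+(a-b^2)y$ gives

$$y''+y=\lambda f(y),\qquad y(0)=1,\quad y'(0)=0, \tag{3}$$

where $f$ has degree $d$ and leading coefficient $f_d=g_d(a-b^2)^{d-1}$. We introduce

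$$\kappa=d-1,\qquad K=\frac{2^d(d+1)}{|f_d|},\qquad \Lambda(\rho)=\ln\frac K\rho . \tag{4}$$

The first integral of Eq. (3) is $y'^2=1-y^2+2\lambda G(y)$, with $G(y)=\int_1^yf$. For small $\lambda$ the right-hand side has the roots $1$ and $y_-=-1+O(\lambda)$. Put

$$y=y_c+h\cos\chi,\qquad y_c=\tfrac12(1+y_-),\quad h=\tfrac12(1-y_-). \tag{5}$$

Dividing out these two roots gives $\chi'^2=q(\chi,\lambda)$. Here $(q-1)/\lambda$ is a polynomial of degree $\kappa$ in $\cos\chi$. Its coefficients are holomorphic at $\lambda=0$, and the leading one is $-2f_dh^\kappa/(d+1)$. Therefore

$$q=1+O\!\left(|\lambda|e^{\kappa|\mathrm{Im}\,\chi|}\right). \tag{6}$$

Choose $\mu$ with $\mu^\kappa=\lambda f_d/[2(d+1)]$, and put $v=\mu e^{i\chi}/2$. For $\mathrm{Im}\,\chi\le0$ we separate the highest harmonic of $q$ and obtain

$$q=1-4v^\kappa+O\!\left(|\mu|(1+|v|^\kappa)\right),\qquad |v|^\kappa=e^{\kappa|\mathrm{Im}\,\chi|-\Lambda(|\lambda|)} . \tag{7}$$

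### B. The radial frequency

The radial frequency $\omega(\lambda)$ is defined by $2\pi/\omega=\int_0^{2\pi}q^{-1/2}d\chi$. This is the integral of $dy/y'$ around the two roots. We deform the contour to the ellipse $y=(z+z^{-1})/2$, $|z|=2$, and expand in $\lambda$:

$$\frac1\omega=\sum_{n\ge0}\binom{-1/2}{n}(2\lambda)^nm_n,\qquad m_n=\frac1{2\pi i}\oint_{|z|=2}H^n\frac{dz}z,\qquad H=\frac{G(y)}{1-y^2}. \tag{8}$$

The moments $m_n$ with $n\geq1$ cannot all vanish. To see this we adapt the one-variable argument of Duistermaat and van der Kallen [19].

The rational function $H(z)$ has poles of order $\kappa$ at $0$ and $\infty$. For large $|t|$, let $z_1(t),\dots,z_\kappa(t)$ be the roots of $H=t$ outside the contour. The residue theorem gives

$$\sum_{n\ge0}m_nt^{-n}=\sum_j\frac{t}{z_j}\frac{dz_j}{dt}.$$

If the left-hand side were equal to $1$, then $\prod_jz_j=Ct$ for a constant $C$. Continue this identity to $t\to0$ along a path avoiding the critical values of $H$. Each $z_j$ tends to a zero of $H$, which is neither $0$ nor $\infty$. The product then has a nonzero limit, which is a contradiction.

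Hence there is a first index $k\ge1$ with $m_k\ne0$, and

$$\omega=1+\omega_k\lambda^k+O(\lambda^{k+1}),\qquad \omega_k=-2^k\binom{-1/2}{k}m_k\neq0 . \tag{9}$$

### C. Analyticity in a strip

Let $Y(\theta,\lambda)=y(\theta/\omega,\lambda)$, which is even and $2\pi$-periodic in $\theta$. We show that for every $\eta>0$ there is a $\rho_\eta>0$ such that $Y$ is holomorphic in the domain

$$|\lambda|<\rho_\eta,\qquad \kappa|\mathrm{Im}\,\theta|<\Lambda(|\lambda|)-\eta . \tag{10}$$

The phase obeys $d\chi/d\theta=\sqrt q/\omega$, and $\chi=\theta+O(\lambda)$ for $0\le\theta\le2\pi$. By symmetry it suffices to continue it vertically downwards from this segment. Put $z=\mu e^{i\theta}/2$, so that the strip in (10) corresponds to $|z|^\kappa<e^{-\eta}$.

Fix a small $\delta>0$. As long as $|\chi-\theta|\le1$ and $|z|^\kappa\le\delta$, Eq. (6) gives $|d(\chi-\theta)/d\theta|\le C|z|^\kappa$. Integration yields $|\chi-\theta|\le C'|z|^\kappa$, with constants independent of $\delta$ and $\lambda$. For small $\delta$ the first condition therefore cannot fail. The solution reaches $|z|^\kappa=\delta$, and there $v=z[1+O(\delta)]$.

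The remaining interval $\delta\le|z|^\kappa\le e^{-\eta}$ does not depend on $\lambda$. On it $z\,dv/dz=v\sqrt q/\omega$. By Eq. (7), as $\lambda\to0$ this equation tends to $z\,dv/dz=v\sqrt{1-4v^\kappa}$, whose solutions are

$$v=\frac{\zeta}{(1+\zeta^\kappa)^{2/\kappa}},\qquad \sqrt{1-4v^\kappa}=\frac{1-\zeta^\kappa}{1+\zeta^\kappa},\qquad \zeta=\text{const}\cdot z .$$

The initial values give $\zeta=z[1+O(\delta)]$. We choose $\delta$ so small that $|\zeta|^\kappa\le e^{-\eta/2}$ on the whole interval.

These limiting solutions form a compact family on which $v$ and the square root are finite and nonzero. By continuous dependence, the exact solution exists on the same interval for all small $\lambda$. Holomorphic dependence on parameters then proves the claim.

### D. The radius of convergence

Define $\rho=\rho(\varphi)$ by

$$\kappa|\omega_k|\varphi\rho^k=\Lambda(\rho), \tag{11}$$

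and write $\Lambda$ for $\Lambda(\rho)$. As $\varphi\to\infty$, $\rho$ decreases to zero and $\Lambda\sim k^{-1}\ln\varphi$. In this subsection $o(1)$ refers to this limit.

*Lower bound.* Fix $\eta>0$. On the disc $|\lambda|\le\rho[1-2\eta/(k\Lambda)]$, Eq. (9) gives $\kappa\varphi|\mathrm{Im}\,\omega|\le\Lambda-2\eta+o(1)$. The point $(\omega\varphi,\lambda)$ thus lies in the domain (10), and $y=Y(\omega\varphi,\lambda)$ is holomorphic in the disc. The same holds at every smaller angle, so that for large $\varphi$

$$R(\varphi')\ge\rho\left(1-\frac{2\eta}{k\Lambda}\right),\qquad 0\le\varphi'\le\varphi . \tag{12}$$

*Upper bound.* We construct a path in the $\lambda$ plane along which the solution becomes infinite. Choose $\lambda_0$ with $|\lambda_0|=\rho$ and $i\omega_k\lambda_0^k>0$. Put

$$\lambda=\lambda_0\left(1+\frac w{k\Lambda}\right),\qquad |w|\le\pi\kappa+3 .$$

By Eqs. (9) and (11),

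$$i\kappa\omega\varphi=i\kappa\varphi+\Lambda+w+o(1). \tag{13}$$

For $\sigma>0$ define $\chi_\sigma(\lambda)$ by $v=e^{i\pi/\kappa}\sigma^{1/\kappa}$, on a branch that is holomorphic in $w$ and has bounded real part. Let $\Theta(\sigma,\lambda)=\int_0^{\chi_\sigma}q^{-1/2}d\chi$, taken along the real axis and then vertically downwards.

On the vertical part $v^\kappa=-\sigma'$, where $\sigma'$ runs from $e^{-\Lambda(|\lambda|)}$ to $\sigma$. There $i\kappa\,d\chi=d\sigma'/\sigma'$, and Eq. (7) gives $q=(1+4\sigma')[1+O(\mu)]$. The function

$$\psi(\sigma)=\ln\frac{4\sigma}{(1+\sqrt{1+4\sigma})^2}$$

has derivative $1/(\sigma\sqrt{1+4\sigma})$. It behaves as $\ln\sigma$ at zero and increases to $\psi(\infty)=0$. Let $\sigma_1$ solve $\psi(\sigma_1)=-1$. Since $|\mu|\Lambda\to0$, we find, uniformly in $w$ and in $\sigma_1\le\sigma\le\infty$,

$$i\kappa\omega\Theta=\Lambda+\psi(\sigma)+i\beta_0+o(1), \tag{14}$$

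where $\beta_0=\kappa\,\mathrm{Re}\,\chi_\sigma(\lambda_0)$ does not depend on $\sigma$.

Now consider the equation $\omega\varphi=\omega\Theta+2\pi j$, with $j$ an integer. By Eqs. (13) and (14) it reads

$$w=\psi(\sigma)+i\beta+o(1),\qquad \beta=\beta_0+2\pi\kappa j-\kappa\varphi, \tag{15}$$

and the remainder is holomorphic in $w$. We choose $j$ so that $|\beta|\le\pi\kappa$. By Rouché's theorem, Eq. (15) has exactly one root $w(\sigma)$. This root is simple, and hence analytic in $\sigma$. The corresponding coupling satisfies

$$|\lambda(\sigma)|=\rho\left[1+\frac{\psi(\sigma)+o(1)}{k\Lambda}\right]. \tag{16}$$

For $\sigma$ near $\sigma_1$, the point $\lambda(\sigma)$ lies in the disc of Eq. (12) with $\eta=1/4$. The image of the integration path under $\theta=\omega\int_0^\chi q^{-1/2}d\chi$ lies in the strip (10) with the same $\eta$, by the computation leading to Eq. (14). Along that image, the function (5) solves the same initial value problem as $Y$. By the periodicity of $Y$, the sum of the Taylor series therefore obeys

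$$y(\varphi,\lambda(\sigma))=y_c+h\cos\chi_\sigma \tag{17}$$

for $\sigma$ near $\sigma_1$.

Suppose that $R(\varphi)>\rho[1+\eta/(k\Lambda)]$ for a fixed $\eta>0$ and a sufficiently large $\varphi$. By Eq. (16), the whole path $\lambda(\sigma)$ then lies in a compact part of the disc of convergence. Both sides of Eq. (17) are analytic in $\sigma$, so the equality holds for all $\sigma\ge\sigma_1$. The left-hand side is bounded, while the right-hand side grows like $\sigma^{1/\kappa}$. This contradiction proves the upper bound.

Solving Eq. (11) with the Lambert function $W$, we arrive at our first result.

**Result 1.** *For every polynomial nonlinearity of degree $d\ge2$ and every $a\ne b^2$, as $\varphi\to\infty$,*

$$R(\varphi)=\left[\frac{W\!\left(k\kappa|\omega_k|K^k\varphi\right)}{k\kappa|\omega_k|\varphi}\right]^{1/k}\left[1+o\!\left(\frac1{\ln\varphi}\right)\right]. \tag{18}$$

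*In particular, the Laplace-Adomian series diverges at all sufficiently large angles, even when the orbit is bounded.*

### E. The nature of the singularity

The difference $\Theta(\infty,\lambda)-\Theta(\sigma,\lambda)$ has exact order $\sigma^{-1/2}$ as $\sigma\to\infty$. By Cauchy's estimate, the $w$-derivative of the remainder in Eq. (15) is $o(1)$ near the root. Hence $|\lambda(\sigma)-\lambda(\infty)|$ also has exact order $\sigma^{-1/2}$.

If $y(\varphi,\lambda)$ were meromorphic in the $\lambda$ plane, Eq. (17) would hold along the whole path. Then $|y|$ would have exact order $|\lambda-\lambda(\infty)|^{-2/\kappa}$ there. For $\kappa\ge3$ the exponent is not an integer, so this is impossible. Thus *for $d\ge4$ and all large $\varphi$, the solution is not a quotient of entire functions of $\lambda$.*

## IV. A globally convergent decomposition for the Schwarzschild and Reissner-Nordström geometries

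### A. The recursive relations

We now take $g=g_2U^2+g_3U^3$. We allow the general initial data $U(0)=a\ge0$, $U'(0)=a_1$, so that orbits without a turning point are included. The first integral of Eq. (1) is

$$U'^2=P(U)=p_0+p_1U-U^2+p_3U^3+p_4U^4, \tag{19}$$

where

$$p_1=2b^2,\quad p_3=\tfrac23\lambda g_2,\quad p_4=\tfrac12\lambda g_3,\quad p_0=a_1^2+a^2-2b^2a-p_3a^3-p_4a^4 .$$

We write $U=N/D$ and define $D$ by

$$(\ln D)''=-\tfrac12p_3U-p_4U^2,\qquad D(0)=1,\quad D'(0)=0 . \tag{20}$$

Since $(\ln U)''=P'(U)/(2U)-P(U)/U^2$, the numerator obeys

$$(\ln N)''=-\frac{p_1}{2U}-\frac{p_0}{U^2}. \tag{21}$$

With the identity $U''=(N''D-2N'D'+ND'')/D^2-2U(\ln D)''$, Eqs. (1) and (20) become

$$\begin{aligned}DD''-D'^2&=-\lambda\left(\tfrac13g_2ND+\tfrac12g_3N^2\right),\\ N''D-2N'D'+ND''+ND&=b^2D^2+\tfrac13\lambda g_2N^2 .\end{aligned} \tag{22}$$

We expand $N=\sum N_n\lambda^n$ and $D=\sum D_n\lambda^n$. Then $D_0=1$ and $N_0=b^2+(a-b^2)\cos\varphi+a_1\sin\varphi$. For $n\ge1$ we compute first $D_n$ and then $N_n$ from

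$$D_n=\mathcal L^{-1}\left[\frac{\mathcal L[B_n]}{s^2}\right],\qquad N_n=\mathcal L^{-1}\left[\frac{\mathcal L[C_n]}{s^2+1}\right], \tag{23}$$

where

$$B_n=\sum_{j=1}^{n-1}\left(D_j'D_{n-j}'-D_jD_{n-j}''\right)-\sum_{j=0}^{n-1}N_j\left(\tfrac13g_2D_{n-1-j}+\tfrac12g_3N_{n-1-j}\right),$$

$$C_n=b^2\sum_{j=0}^nD_jD_{n-j}+\tfrac13g_2\sum_{j=0}^{n-1}N_jN_{n-1-j}-\sum_{j=1}^n\left[(N_{n-j}''+N_{n-j})D_j-2N_{n-j}'D_j'+N_{n-j}D_j''\right].$$

Every term is a polynomial in $\varphi$, $\cos\varphi$ and $\sin\varphi$, as in the LADM. Let $N^{[n]}$ and $D^{[n]}$ be the partial sums through order $n$. Their quotient agrees with the series of $U$ through order $\lambda^n$, so no order of weak-field accuracy is lost.

### B. Convergence and error bounds

Fix a complex $\lambda$ and follow the solution along real $\varphi$. We use two sets of variables.

- Where $|U|\le2$, we integrate Eqs. (1) and (20), and set $N=UD$.
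- Where $V=1/U$ satisfies $|V|\le2$, we use the polynomial $\tilde P(V)=V^4P(1/V)$. We integrate $V''=\tilde P'(V)/2$ together with Eq. (21), which is polynomial in $V$, and set $D=VN$.

The two descriptions agree on their overlap. The first integrals $U'^2=P(U)$ and $V'^2=\tilde P(V)$ bound the derivative in each region. The solution can therefore always be advanced by a step of fixed length, locally uniformly in $\lambda$.

It follows that $N$ and $D$ exist for all real $\varphi$ and are entire in $\lambda$. They never vanish together, since one of them is an exponential in each region. They satisfy Eqs. (22), so their Taylor coefficients are given by Eqs. (23).

To bound their growth, choose $S\ge\max(a,|a_1|,b^2)$, $S>0$, and put

$$\varepsilon=\max\left(|g_2|S,\ |g_3|S^2\right),\qquad \ell=\varepsilon|\lambda| .$$

By rescaling $U$ we may assume $S=1$. Then

$$|p_0|\le2+\tfrac76\ell,\qquad |p_1|\le2,\qquad |p_3|\le\tfrac23\ell,\qquad |p_4|\le\tfrac12\ell .$$

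Let $Z=|D|^2+|N|^2>0$ and $t=|U|$. Where $ND\neq0$, differentiation gives

$$(\ln Z)''=\frac{2\,\mathrm{Re}(\ln D)''+2t^2\,\mathrm{Re}(\ln N)''}{1+t^2}+\frac{4t^2}{(1+t^2)^2}\left(\mathrm{Re}\frac{U'}U\right)^2 .$$

Every complex number $\zeta$ satisfies $(\mathrm{Re}\,\zeta)^2=(|\zeta^2|+\mathrm{Re}\,\zeta^2)/2\le|\zeta^2+1|$. Applying this to $\zeta=U'/U$, and using Eqs. (19)–(21), we obtain

$$\begin{aligned}(\ln Z)''&\le\frac{2|p_0|+(|p_1|+|p_3|)t+2|p_4|t^2}{1+t^2}+4\,\frac{|p_0|+|p_1|t+|p_3|t^3+|p_4|t^4}{(1+t^2)^2}\\ &\le6(|p_0|+|p_4|)+2(|p_1|+|p_3|)\le16+12\ell .\end{aligned} \tag{24}$$

The zeros of $ND$ are isolated, apart from the trivial case $U\equiv0$. By continuity the final bound holds everywhere. Since $Z(0)\le2$ and $|(\ln Z)'(0)|\le1$, for $\varphi\ge0$ we have

$$|D|,\ |N|/S\le\sqrt2\,\exp\left[\tfrac12\varphi+(4+3\varepsilon|\lambda|)\varphi^2\right]. \tag{25}$$

Cauchy's estimate on the circle $|\lambda|=n/(3\varepsilon\varphi^2)$ now gives, for $n\ge1$,

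$$|D_n|,\ |N_n|/S\le\sqrt2\,e^{\varphi/2+4\varphi^2}\left(\frac{9\varepsilon\varphi^2}n\right)^n . \tag{26}$$

Let $\mathcal E_n$ be the sum of the right-hand sides of Eq. (26) over all orders higher than $n$. Set $\lambda=1$, and choose $S$ so that also $|U|\le S$ on $[0,\varphi]$. Eq. (20) then gives $D\ge D_*=\exp(-5\varepsilon\varphi^2/12)$. From $UD^{[n]}-N^{[n]}=U(D^{[n]}-D)+N-N^{[n]}$ we obtain

$$\left|U-\frac{N^{[n]}}{D^{[n]}}\right|\le\frac{2S\,\mathcal E_n}{D_*-\mathcal E_n}\qquad\text{whenever }\mathcal E_n<D_* . \tag{27}$$

**Result 2.** *For $d\le3$ the two series generated by Eqs. (23) converge at every angle and for every value of $\lambda$, with the bound (26). Their quotient converges to the orbit, with the bound (27), on every compact interval on which $r\neq0$. This includes bound, scattering and plunging orbits. Moreover, $R(\varphi)$ is the smallest modulus of a zero of the entire function $\lambda\mapsto D(\varphi,\lambda)$.*

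The last statement holds because $N\ne0$ at the zeros of $D$. By Section III E, the restriction $d\le3$ cannot be relaxed.

## V. The motion of massive test particles in Schwarzschild geometry

### A. The angle at which the series diverges

Following [11], we take $a=b^2(1+e)$, with $e>0$. Here $b^2=3M/p$, where $p=L^2/M$. The function $U/b^2$ satisfies Eq. (1) with constant term $1$ and coupling $\lambda=b^2$. For this equation $f=(1+ey)^2/e$. Eqs. (4), (8) and (9) give $\kappa=k=1$, $\omega_1=-1$ and $K=12/e$, so Eq. (11) becomes $\rho\varphi=\ln[12/(e\rho)]$.

Define

$$\varphi_c=\frac1{b^2}\ln\frac{12}{eb^2}=\frac p{3M}\ln\frac{4p}{eM}. \tag{28}$$

Fix $e$ and $\eta>0$, and let $b\to0$. At $\varphi=\varphi_c\pm\eta/b^2$ we find $\rho=b^2[1\mp(\eta+o(1))/\Lambda]$.

With the lower sign, Eq. (12), applied with $\eta/4$ in place of $\eta$, gives $R>b^2$ at that angle and all smaller ones. With the upper sign, the bound $R\le\rho[1+\eta/(2\Lambda)]$ gives $R<b^2$. This bound decreases with $\varphi$, so the conclusion holds at all larger angles too.

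Hence, *for sufficiently small $b$, the series of [11] converges for all $0\le\varphi\le\varphi_c-\eta/b^2$ and diverges for all $\varphi\ge\varphi_c+\eta/b^2$.* To leading order the accumulated perihelion advance is $b^2\varphi$. The series therefore fails when this advance reaches $\ln(4p/eM)$ radians.

### B. Application: the planet Mercury

For Mercury $b^2\approx7.99\times10^{-8}$ and $e\approx0.2056$. Eq. (28) gives $b^2\varphi_c\approx20.4$, which corresponds to about $4\times10^7$ revolutions, or $10^7$ years. These figures evaluate an asymptotic law and are not certified bounds. The quotient of Section IV converges on both sides of $\varphi_c$.

## VI. The motion of light in Schwarzschild geometry

### A. The poles of the solution

For a photon with closest approach $r_0>3M$ we have $a=3M/r_0<1$. The function $\mathcal U=\lambda U$ solves $\mathcal U''+\mathcal U=\mathcal U^2$, with $\mathcal U(0)=\alpha=\lambda a$ and $\mathcal U'(0)=0$. By Result 2, $aR(\varphi)$ is the smallest $|\alpha|$ for which $\mathcal U$ has a pole at $\varphi$.

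Two angles will be needed:

$$\varphi_+(a)=\int_0^1\frac{dy}{\sqrt{1-y^2-\frac23a(1-y^3)}},\qquad \varphi_-(a)=\int_{-\infty}^1\frac{dy}{\sqrt{1-y^2+\frac23a(1-y^3)}} . \tag{29}$$

The ray reaches infinity at $\varphi=\pm\varphi_+(a)$, and its bending angle is $2\varphi_+-\pi$. The function $\varphi_+$ increases, and tends to infinity as $a\to1$.

The function $\varphi_-$ is defined for $a>1/2$, and decreases from infinity to zero. It is the angle at which the solution with $\alpha=-a$ blows up. That solution describes the ray with the sign of $M$ reversed, continued through $r=\infty$.

We shall prove the following statement.

> **(P)** For $|\alpha|<1$ and $0<\varphi\le6$, the solution has a pole at $\varphi$ if and only if $\alpha$ is real, $\alpha<-1/2$, and $\varphi=\varphi_-(|\alpha|)$.

*The periods.* The first integral is $\mathcal U'^2=\xi/3-\mathcal U^2+2\mathcal U^3/3$, with $\xi=3\alpha^2-2\alpha^3$. In the unit disc $|\xi|<5$. The degenerate values $\xi=0,1$ occur there only at $\alpha=0,-1/2$, where the solution is bounded.

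Otherwise $\mathcal U=1/2+6\wp(\varphi+\varphi_0)$, where $\wp$ has invariants $1/12$ and $(1-2\xi)/216$, and $\varphi_0$ is a half-period [16]. At a pole, therefore, $2\varphi$ is a period and $\wp(\varphi)=(2\alpha-1)/12$.

For $0<\xi<1$ the lattice is rectangular, with generators $2\pi\mathcal F(\xi)$ and $2\pi i\mathcal F(1-\xi)$, where $\mathcal F={}_2F_1(\frac16,\frac56;1;\cdot)$. This classical formula can be checked by expanding $\oint d\mathcal U/\mathcal U'$ in the cubic term. The residues at infinity give

$$2\pi\sum_{j\ge0}\frac{(1/2)_{3j}}{(2j)!\,j!}\left(\frac{4\xi}{27}\right)^j=2\pi\mathcal F(\xi).$$

The second generator follows from the symmetry $(\mathcal U,\xi,\varphi)\to(1-\mathcal U,1-\xi,i\varphi)$. Both generators continue analytically to $\mathrm{Im}\,\xi>0$.

Euler's integral reads

$$\mathcal F(\xi)=\int_0^1(1-\xi t)^{-1/6}d\nu(t),\qquad d\nu=\frac{t^{-1/6}(1-t)^{-5/6}}{2\pi}dt, \tag{30}$$

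where $\nu$ is a probability measure with mean $5/6$. For $\xi>1$, approached from above, we split the integral at $t=1/\xi$ and map each part linearly to $[0,1]$. This gives $\mathcal F(\xi)=I(\xi)+e^{i\pi/6}\mathcal F(1-\xi)$, with

$$I(\xi)=\frac1{2\pi}\int_0^1[t(1-t)]^{-1/6}(\xi-t)^{-5/6}dt .$$

By analytic continuation, throughout the upper half-plane,

$$2\mathcal F(\xi)-i\mathcal F(1-\xi)=2I(\xi)+\sqrt3\,\mathcal F(1-\xi). \tag{31}$$

*Real $\xi$.* In this case $\wp(\varphi)$ is real, so a pole requires $\alpha$ to be real. For $-1/2\le\alpha<1$ the solution is bounded. For $-1<\alpha<-1/2$ we have $\xi>1$, and the poles are the odd multiples of $\varphi_-(|\alpha|)$, which is half the least positive period. Since $\mathrm{Im}\,\mathcal F(\xi+i0)=\mathcal F(1-\xi)/2$, that period is $2\pi$ times the expression (31). Thus

$$\varphi_-(|\alpha|)=2\pi I(\xi)+\sqrt3\,\pi\mathcal F(1-\xi)\ge\sqrt3\,\pi\xi^{-1/6}>4 . \tag{32}$$

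Only the first multiple can lie in $(0,6]$.

*Nonreal $\xi$.* By conjugation we may assume $\vartheta=\arg\xi\in(0,\pi)$. The integrand in Eq. (30) then has argument in $(0,(\pi-\vartheta)/6)$. The same formula shows that $\arg\mathcal F(1-\xi)=-\gamma$, with $0<\gamma<\vartheta/6$. Also $\mathrm{Im}\,I<0$. The imaginary part of Eq. (31) therefore gives

$$0<2\,\mathrm{Im}\,\mathcal F(\xi)<\mathrm{Re}\,\mathcal F(1-\xi).$$

A pole at a positive angle has the form $\varphi=\pi[m\mathcal F(\xi)-in\mathcal F(1-\xi)]$, with integers $m$ and $n$. Multiplying by $e^{i\gamma}$ and taking real parts, we find

$$\varphi\cos\gamma=\pi m\,\mathrm{Re}\left[e^{i\gamma}\mathcal F(\xi)\right].$$

The integrand of $e^{i\gamma}\mathcal F(\xi)$ has argument in $(0,\pi/6)$, so $m>0$. Since $\varphi$ is real, we also have $m\,\mathrm{Im}\,\mathcal F(\xi)=n\,\mathrm{Re}\,\mathcal F(1-\xi)$. Hence $m>2n>0$, and so $m\ge3$. Using $|\xi|<5$ and Jensen's inequality, we obtain

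$$\varphi\ge3\pi\cos\frac\pi6\int_0^1(1+5t)^{-1/6}d\nu\ge\frac{3\sqrt3\,\pi}2\left(\frac{31}6\right)^{-1/6}>6 . \tag{33}$$

This completes the proof of (P).

### B. The exact threshold of convergence

We first locate the intersection of the two functions (29). Since $1-y^3\le\frac32(1-y^2)$ on $[0,1]$, we have $\varphi_+(3/4)\le\pi$. Eq. (32), with $\xi=81/32$, gives $\varphi_-(3/4)>4$.

For an upper bound, the convexity of the integrand in Eq. (30) gives $\mathcal F(1-\xi)\le\frac16+\frac56\xi^{-1/6}$. Moreover, $2\pi I\le B(\frac56,\frac56)(\xi-1)^{-5/6}$, where $B$ is the beta function. Together these yield $\varphi_-(3/4)<4.8+1<6$.

By monotonicity, the equation

$$\varphi_+(a_*)=\varphi_-(a_*) \tag{34}$$

has exactly one root. It lies in $(3/4,1)$, and the common value $\varphi_*$ is less than $6$.

Suppose that $a<a_*$, and choose $a'\in(a,a_*)$. By (P), there is no pole with $|\alpha|\le a'$ and $0\le\varphi\le\varphi_*$. The solution is bounded on this compact set, and Cauchy's estimate gives $U_n=O((a/a')^n)$ uniformly along the ray.

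Suppose next that $a\ge a_*$, so that $\varphi_-(a)<6$. There are three cases.

- For $\varphi<\varphi_-(a)$, statement (P) gives $R>1$.
- For $\varphi>\varphi_-(a)$, there is a pole at a negative $\alpha$ with $|\alpha|<a$, so $R<1$.
- For $\varphi=\varphi_-(a)$, there is a pole at $\lambda=-1$, on the circle of convergence. The terms cannot tend to zero, for otherwise the sum would be $o(1/(1-|\lambda|))$.

**Result 3.** *The Laplace-Adomian series of a Schwarzschild light ray converges uniformly on $|\varphi|\le\varphi_+(a)$ if and only if $a<a_*$. For $a_*\le a<1$ it converges exactly on the part $|\varphi|<\varphi_-(a)$ of the ray.*

The standard expansions of the elliptic and hypergeometric integrals give the following values, which are not used in the proof.

| $a$ | $\varphi_+(a)$ | $\varphi_-(a)$ |
|---|---|---|
| 0.970 | 4.686 | 4.784 |
| 0.975 | 4.866 | 4.770 |

Thus $a_*\approx0.9726$ and $r_*=3M/a_*\approx3.084M$. The limiting bending angle is $2\varphi_*-\pi\approx6.41$ radians, slightly more than one full turn.

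### C. The bending angle of light

For photons, Eqs. (23) give at $\lambda=1$

$$N=a\cos\varphi+\frac{2a^2}3(1-\cos\varphi)+\frac{a^3}{12}\left[5\varphi\sin\varphi-\varphi^2\cos\varphi-8(1-\cos\varphi)\right]+\dots,$$

$$D=1-\frac a3(1-\cos\varphi)-\frac{a^2}{36}\left[3\varphi^2+\sin^2\varphi-8(1-\cos\varphi)\right]+\dots .$$

The angle $\varphi_+$ is the first positive zero of $N$. It is simple, because $D>0$ and $U'\ne0$ there. By Eq. (26) and the intermediate value theorem, $N^{[n]}$ has a zero within $O(\mathcal E_n)$ of $\varphi_+$, where $\mathcal E_n$ is evaluated at any fixed angle larger than $\varphi_+$. The bending angle is therefore obtained with a factorially small error for each $r_0>3M$, including the range $3M<r_0\le r_*$.

The three terms displayed reproduce the known expansion $4M/r_0+(15\pi/4-4)(M/r_0)^2$. At higher orders the zero must be found without linearizing about $\varphi=\pi/2$. The linearized fourth-order formula of [11] has the cubic coefficient $46-15\pi/2$, whereas the correct value is $122/3-15\pi/2$ [4, 7].

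## VII. Discussions and concluding remarks

We have shown that the Laplace-Adomian series of a relativistic orbit is limited by singularities at unphysical values of the coupling. For a planet these occur at complex coupling, where the precession turns into exponential growth. For a strongly deflected light ray the decisive pole occurs at negative mass. It stops the series of the trajectory at $r_*\approx3.084M$, although the weak deflection series of the bending angle is limited only by the photon sphere [6].

For the Schwarzschild and Reissner-Nordström geometries the singularities are poles, and the decomposition (23) collects them in a denominator. It uses the same kind of elementary terms as the LADM and converges for every nonradial geodesic. The constants in Eq. (26) are far from optimal, and the convergence is not uniform as $\varphi\to\infty$. We do not claim that the method evaluates an orbit faster than the exact elliptic solution.

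Result 1 also covers metrics whose orbit equation has degree four or higher, where the orbits are in general hyperelliptic. For these, Section III E rules out a quotient of entire functions of the coupling, so a global decomposition would have to take a different form.
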